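\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\major}{\mathfrak{M}}
\newcommand{\minor}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\sing}{sing}
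\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator*{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}

\begin{document}

\title{Rational points on quartic hypersurfaces by differencing alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\mathbb{P}^{n-1}_\Q$ be a quartic hypersurface with a non-singular point over every completion of $\Q$. Browning and Heath-Brown proved that $X$ has $\gg P^{n-4}$ rational points of height at most $P$ when $n-\dim\sing(X)\ge 42$. We give a short elementary proof, which works as soon as $n-\dim\sing(X)\ge 34$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F\in\Z[x_1,\ldots,x_n]$ be a non-zero quartic form, and let $X\subset\mathbb{P}^{n-1}_\Q$ be the hypersurface $F=0$. Its singular locus $\sing(X)$ is cut out by $\nabla F=\bzero$, and is assigned dimension $-1$ when it is empty. We are concerned with the number $N_X(P)$ of points of $X(\Q)$ whose height is at most $P$, the height of a point being $\max|x_i|$ for coprime integer coordinates. When $n-\dim\sing(X)$ is large and $X$ has non-singular points everywhere locally, one expects $N_X(P)$ to have order $P^{n-4}$. For non-singular $X$ this includes the Hasse principle.

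Birch \cite{birch} confirmed this expectation for $n-\dim\sing(X)\ge 50$. Browning and Heath-Brown \cite[Theorem 1]{bhb} obtained the lower bound $N_X(P)\gg P^{n-4}$ for $n-\dim\sing(X)\ge 42$, by following one van der Corput differencing with a long analysis of cubic exponential sums. The number $42$ was lowered to $41$ by Hanselmann \cite{hans}, to $31$ by Marmon and Vishe \cite{mv}, and recently to $30$ by Diao and Wurzinger \cite{dw}, whose work covers all degrees. Our purpose is to give a simple proof of the following statement, which contains the theorem of Browning and Heath-Brown.

\begin{thm}\label{main}
Suppose that the quartic hypersurface $X\subset\mathbb{P}^{n-1}_\Q$ satisfies
$$
n-\dim\sing(X)\ge 34,
$$
and that it has a non-singular point over $\R$ and over each $\Q_p$. Then there is a constant $c>0$ such that $N_X(P)\ge cP^{n-4}$ for all sufficiently large $P$.
\end{thm}

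This range is covered by \cite{mv} and \cite{dw}, so only the proof is new. The simplest earlier proof known to us, and the closest to ours, is that of Diao and Wurzinger. Two ideas on which we rely are due to them. The first is to difference with dilated shifts, so as to move the frequency close to a fraction with prime denominator. This is a relative of the $q$-analogue of van der Corput's method. The second is to show by a variance calculation that suitable dilations exist for most frequencies. Like them, we use the unequal shift lengths of Browning and Prendiville \cite{bp}. The major arcs are handled in the classical way \cite{birch,dav}.

The simplification comes from three changes.
\begin{enumerate}
\item In \cite{dw} the prime exceeds $P$, and the differencing stops while the phase has degree at least $2$. The remaining sum is restricted to non-singular linear sections using \cite[Lemma 4.1]{mv}, completed by Poisson summation, and estimated by Deligne's theorem. (In the range of Theorem \ref{main}, Gauss sums would suffice for this last step.) We take the prime just below $P$ and difference down to a linear phase. None of these three steps is then needed.
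\item The arguments of \cite{bhb} and \cite{dw} sort the shifts according to the singular loci of the differenced forms, by means of \cite[Lemma 1]{bhb}. We need only the dimension of a single variety, together with a version of the trivial point count for iterated means (Lemma \ref{lem:mean}).
\item Both papers also require Birch's form of Weyl's inequality, which rests on Davenport's shrinking lemma from the geometry of numbers. We replace it by an explicit choice of dilations (Lemma \ref{lem:point}).
\end{enumerate}
As a result, all the cancellation needed for the minor arcs and the singular series comes from one inequality, Proposition \ref{pro:diff}. Nothing is quoted beyond textbook facts, the deepest of which are the Nullstellensatz and B\'ezout's inequality. The argument is outlined in \S\ref{s:over}.

\begin{notat}
We write $e(t)=e^{2\pi it}$ and $|\x|=\max|x_i|$. The distance from $t$ to the nearest integer is $\|t\|$, the divisor function is $\tau$, and $\N$ is the set of positive integers. The symbol $\E_{|\h|<J}$ denotes the average over all $\h\in\Z^n$ with $|\h|<J$. Throughout the paper we fix
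$$
m:=n-1-\dim\sing(X),\qquad \ve:=10^{-3}.
$$
Thus $m$ is the codimension of the affine cone $\nabla F=\bzero$, and the hypothesis of Theorem \ref{main} reads $m\ge 33$. Unless otherwise stated, implied constants depend only on $F$ and on the weight $\omega$ introduced below, and $P$ is large in terms of these.
\end{notat}

\section{Overview of the proof}\label{s:over}

Let $\omega:\R^n\to[0,1]$ be a smooth function with compact support in $(-1,1)^n$, not identically zero. We study the weighted count
\begin{equation}\label{eq:start}
N_\omega(P):=\sum_{\substack{\x\in\Z^n\\F(\x)=0}}\omega(\x/P)=\int_0^1S(\alpha)\dd\alpha,
\end{equation}
where
$$
S(\alpha):=\sum_{\x\in\Z^n}\omega(\x/P)e(\alpha F(\x)).
$$
Let $\bL=(L_1,\ldots,L_n)$ be the vector of integral trilinear forms
$$
L_i(\bu,\bv,\bw):=\sum_{j,k,l=1}^n
\frac{\partial^4F}{\partial x_i\partial x_j\partial x_k\partial x_l}\,u_jv_kw_l,
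$$
and fix $B\in\N$ such that $|\bL(\bu,\bv,\bw)|\le B|\bu||\bv||\bw|$. Euler's identity gives $\bL(\x,\x,\x)=6\nabla F(\x)$. Differencing $F(\x)$ with the three shifts $\bu,\bv,\bw$ leaves $\bL(\bu,\bv,\bw)\cdot\x$, plus a term independent of $\x$.

We shall use the shifts $r_1\h_1,r_2\h_2,r_3\h_3$, where the $\h_j$ run over boxes of sizes $H,H^2,H^4$ and the $r_j\in\N$ are chosen to suit $\alpha$. The resulting linear sum has frequency $\beta\bL(\h_1,\h_2,\h_3)$, with $\beta=r_1r_2r_3\alpha$. Suppose that $\beta$ is very close to a reduced fraction $a/p$, where $p$ is a prime somewhat smaller than $P$. Then the linear sum is negligible unless $p$ divides $\bL(\h_1,\h_2,\h_3)$. We show in \S\ref{s:prelim} that this is rare, and deduce in \S\ref{s:diff} that $S(\alpha)\ll P^nH^{-m/2}$.

There are roughly $P^4H^{-7}$ choices for $(r_1,r_2,r_3,p)$, and each one works for a proportion of about $H^{-7}$ of all $\alpha$. In \S\ref{s:large} we prove that the $\alpha$ for which no choice works have measure not much more than $H^{14}P^{-4}$. Summing over dyadic $H$ therefore requires $m/2>14$. We can take $H$ almost as large as $P^{1/4}$, where the bound for $S(\alpha)$ is about $P^{n-m/8}$, and this requires $m>32$. The details of the circle method occupy \S\S\ref{s:act}--\ref{s:ss}.

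\section{Preliminary results}\label{s:prelim}

Besides the Nullstellensatz, we use two facts about algebraic sets in $K^N$, for an algebraically closed field $K$. The affine dimension theorem \cite[Proposition I.7.1]{hart} says that if two irreducible varieties $V,W$ meet, then $\dim(V\cap W)\ge\dim V+\dim W-N$. B\'ezout's inequality \cite[Example 12.3.1]{fulton} shows that the zero set of $n$ polynomials of degree at most $3$ has at most $3^n$ irreducible components.

The first lemma is Birch's diagonal argument \cite[Lemma 3.3]{birch}, carried out modulo $p$.

\begin{lem}\label{lem:dim}
There is a constant $p_0$, depending only on $F$, such that
$$
Z_p:=\{(\bu,\bv,\bw)\in\overline{\F}_p^{\,3n}:\ \bL(\bu,\bv,\bw)=\bzero\}
$$
has dimension at most $3n-m$ for every prime $p>p_0$.
\end{lem}

\begin{proof}
Given a cone of positive dimension in $\overline{\Q}^{\,n}$, choose a non-zero point on each component, and an integral linear form vanishing at none of these points. The corresponding hyperplane section has smaller dimension. Hence there are integral linear forms $\lambda_1,\ldots,\lambda_{n-m}$ such that the origin is the only common zero over $\overline{\Q}$ of the $\lambda_j$ and the partial derivatives of $F$. By the Nullstellensatz, the ideal that these polynomials generate in $\Z[\x]$ contains $bx_1^k,\ldots,bx_n^k$ for some $b,k\in\N$. The origin is therefore also their only common zero over $\overline{\F}_p$, when $p>p_0:=6b$.

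For such $p$, consider the linear space of points $(\x,\x,\x)$ with all $\lambda_j(\x)=0$. It has dimension at least $m$, and it meets $Z_p$ only at the origin, since $\bL(\x,\x,\x)=6\nabla F(\x)$. Every component of the cone $Z_p$ contains the origin, so the lemma follows from the affine dimension theorem.
\end{proof}

The usual way to count points of a variety in a box is to slice one coordinate at a time, as in the proof of \cite[Lemma 4]{bhb}. The same argument applies to iterated power means. Let $A_1,\ldots,A_N$ be finite non-empty subsets of $K$, and let $\theta_1,\ldots,\theta_N>0$. For $V\subseteq K^N$ we define $M(V)$ recursively. If $N=0$ then $M(V)$ is $0$ or $1$, according as $V$ is empty or not. If $N\ge1$ then
$$
M(V):=\Big(\frac{1}{\#A_1}\sum_{t\in A_1}M(V_t)^{\theta_1}\Big)^{1/\theta_1},
\qquad V_t:=\{\y\in K^{N-1}:(t,\y)\in V\},
$$
where $M(V_t)$ is formed using $A_2,\ldots,A_N$ and $\theta_2,\ldots,\theta_N$.

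\begin{lem}\label{lem:mean}
Let $c\in\Z$, and let $V\subseteq K^N$ be the zero set of $n$ polynomials of degree at most $3$. Assume that $V$ is empty or has dimension at most $N-c$. If $T\ge1$ and $\#A_i\ge T^{\theta_i}$ for every $i$, then
$$
M(V)\ll T^{-c},
$$
with an implied constant depending only on $n,N$ and the $\theta_i$.
\end{lem}

\begin{proof}
We use induction on $N$. If $N=0$ then either $V$ is empty or $c\le0$, and the bound is clear. Let $N\ge1$. Each non-empty $V_t$ has dimension at most $(N-1)-(c-1)$, so that $M(V_t)\ll T^{1-c}$ for all $t$. Apart from at most $3^n$ values of $t$, the hyperplane $x_1=t$ contains no component of $V$. In that case $V_t$ is empty or has dimension at most $(N-1)-c$, so that $M(V_t)\ll T^{-c}$. Hence
$$
M(V)^{\theta_1}\ll T^{-c\theta_1}+\frac{3^n}{\#A_1}T^{(1-c)\theta_1}\ll T^{-c\theta_1},
$$
as required.
\end{proof}

Let $\chi_p(\h_1,\h_2,\h_3)$ be $1$ if $\bL(\h_1,\h_2,\h_3)\equiv\bzero\pmod p$, and $0$ otherwise.

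\begin{lem}\label{lem:nested}
Let $H\in\N$ and let $p>\max\{p_0,2H^4\}$ be prime. Then
$$
\E_{|\h_1|<H}\Big(\E_{|\h_2|<H^2}\Big(\E_{|\h_3|<H^4}
\chi_p(\h_1,\h_2,\h_3)\Big)^{1/2}\Big)^{1/2}\ll H^{-m}.
$$
\end{lem}

\begin{proof}
Take $N=3n$ and $T=H^4$. Let $\theta_i$ be $\frac14$, $\frac12$ and $1$ on the first, second and third blocks of $n$ coordinates respectively. Let $A_i\subset\overline{\F}_p$ consist of the residues of the integers $t$ with $|t|<T^{\theta_i}$. These residues are distinct, so $\#A_i=2T^{\theta_i}-1\ge T^{\theta_i}$. Successive means with the same exponent combine into a single mean, and so the expression to be estimated is exactly $M(Z_p)^{1/4}$. Lemmas \ref{lem:dim} and \ref{lem:mean} give $M(Z_p)\ll H^{-4m}$.
\end{proof}

\section{Estimating $S(\alpha)$: dilated differencing}\label{s:diff}

For $H\in\N$ with $H^4\le P$, the available dilations form the set
$$
\cR(H):=\{\br\in\N^3:\ r_1H\le P,\ r_2H^2\le P,\ r_3H^4\le P\}.
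$$
We call $\beta\in\R$ \emph{$H$-admissible} if there is a prime $p>\max\{p_0,2H^4\}$ such that
\begin{equation}\label{eq:adm}
\|\ell\beta\|\ge P^{-1+\ve}
\end{equation}
for all positive integers $\ell\le BH^7$ with $p\nmid\ell$. In particular, $\beta$ is $H$-admissible if \eqref{eq:adm} holds for all positive integers $\ell\le BH^7$, since any large prime will then serve.

\begin{pro}\label{pro:diff}
There is a constant $C$, depending only on $F$ and $\omega$, with the following property. If $r_1r_2r_3\alpha$ is $H$-admissible for some $\br\in\cR(H)$, then
$$
|S(\alpha)|\le CP^nH^{-m/2}.
$$
\end{pro}

\begin{proof}
For a function $f:\Z^n\to\mathbb{C}$ supported in $|\x|\le P$, put
$$
\Sigma(f):=P^{-n}\Big|\sum_{\x}f(\x)\Big|,\qquad
\Delta_{\h}f(\x):=f(\x+\h)\overline{f(\x)}.
$$
Then $\Delta_\h f$ is supported in the same box. If $r,J\in\N$ and $rJ\le P$, we have
$$
J^n\sum_\x f(\x)=\sum_{|\x|\le2P}\ \sum_{\bu\in\{1,\ldots,J\}^n}f(\x+r\bu).
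$$
Cauchy's inequality in $\x$ now gives
\begin{align*}
J^{2n}\Big|\sum_\x f(\x)\Big|^2
&\ll P^n\sum_{\bu,\bv}\sum_\x f(\x+r\bu)\overline{f(\x+r\bv)}\\
&\le P^nJ^n\sum_{|\h|<J}\Big|\sum_\x\Delta_{r\h}f(\x)\Big|,
\end{align*}
since each $\h=\bu-\bv$ arises at most $J^n$ times. Thus
$$
\Sigma(f)^2\ll\E_{|\h|<J}\Sigma(\Delta_{r\h}f).
$$
We apply this three times, starting from $f(\x)=\omega(\x/P)e(\alpha F(\x))$, and obtain
\begin{equation}\label{eq:three}
\frac{|S(\alpha)|^2}{P^{2n}}\ll
\E_{|\h_1|<H}\Big(\E_{|\h_2|<H^2}\Big(\E_{|\h_3|<H^4}\Sigma^*\Big)^{1/2}\Big)^{1/2},
\end{equation}
where
$$
\Sigma^*:=\Sigma(\Delta_{r_3\h_3}\Delta_{r_2\h_2}\Delta_{r_1\h_1}f)
=P^{-n}\Big|\sum_\x W(\x/P)e(\bxi\cdot\x)\Big|.
$$
Here $\bxi=r_1r_2r_3\alpha\,\bL(\h_1,\h_2,\h_3)$, and $W$ is the product of $\omega$ and seven of its translates. In particular $W$ is supported in $(-1,1)^n$, and its derivatives of order $k$ are $O_k(1)$, uniformly in the shifts.

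Multiplying the last sum by $e(-\xi_i)-1$ replaces $W(\x/P)$ by its forward difference in $x_i$. Doing so $k$ times, we find that
\begin{equation}\label{eq:parts}
\|\xi_i\|^k\,\Sigma^*\ll_kP^{-k}\qquad(1\le i\le n).
\end{equation}
Let $p$ be a prime as in the definition of admissibility for $r_1r_2r_3\alpha$. If $\chi_p(\h_1,\h_2,\h_3)=0$, then for some $i$ the integer $\ell=|L_i(\h_1,\h_2,\h_3)|\le BH^7$ is not divisible by $p$. Hence $\|\xi_i\|\ge P^{-1+\ve}$, and \eqref{eq:parts} with $k=m/\ve$ yields $\Sigma^*\ll P^{-m}\le H^{-4m}$. Otherwise we use the trivial bound $\Sigma^*\ll1$. In both cases
$$
\Sigma^*\ll\chi_p(\h_1,\h_2,\h_3)+H^{-4m}.
$$
We insert this into \eqref{eq:three} and use the inequality $\sqrt{a+b}\le\sqrt a+\sqrt b$ twice. Lemma \ref{lem:nested} then shows that $|S(\alpha)|^2\ll P^{2n}H^{-m}$.
\end{proof}

\section{Estimating $S(\alpha)$: large values}\label{s:large}

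With $C$ as in Proposition \ref{pro:diff}, define
$$
\cE(H):=\{\alpha\in[0,1]:\ |S(\alpha)|>CP^nH^{-m/2}\}.
$$
The next result corresponds to the estimate for the exceptional set in \cite[\S3]{dw}, and is likewise proved by a variance calculation.

\begin{pro}\label{pro:large}
If $H\in\N$ and $H\le P^{1/4-\ve}$, then $\meas\cE(H)\ll H^{14}P^{-4+3\ve}$.
\end{pro}

\begin{proof}
Put $Y=\frac14P^{1-\ve}$ and $\delta=(4BYH^7)^{-1}$. In this proof $p$ runs over the primes in $(Y,2Y]$, all of which exceed $\max\{p_0,2H^4\}$. Let $g(\beta)$ be the number of pairs $(a,p)$ with $1\le a<p$ and $\|\beta-a/p\|\le\delta$. For any such pair, and any positive $\ell\le BH^7$ with $p\nmid\ell$, we have
$$
\|\ell\beta\|\ge\frac1p-BH^7\delta\ge\frac1{4Y}=P^{-1+\ve}.
$$
Thus $\beta$ is $H$-admissible whenever $g(\beta)>0$. By Proposition \ref{pro:diff}, the function
$$
G(\alpha):=\sum_{\br\in\cR(H)}g(r_1r_2r_3\alpha)
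$$
vanishes on $\cE(H)$. Parseval's identity therefore gives
\begin{equation}\label{eq:var}
\widehat G(0)^2\meas\cE(H)\le\int_0^1|G(\alpha)-\widehat G(0)|^2\dd\alpha
=\sum_{\nu\ne0}|\widehat G(\nu)|^2,
\end{equation}
where $\widehat G(\nu)=\int_0^1G(\alpha)e(-\nu\alpha)\dd\alpha$.

Write $D=\delta Y^2\#\cR(H)$. Since $\#\cR(H)\ge\frac18P^3H^{-7}$, we have $D\gg P^{4-\ve}H^{-14}$. By Chebyshev's estimate there are $\gg Y/\log Y$ primes $p$, whence
$$
\widehat G(0)=2\delta\,\#\cR(H)\sum_p(p-1)\gg\frac{D}{\log P}.
$$
For $k\ne0$ we have
$$
\widehat g(k)=\frac{\sin(2\pi k\delta)}{\pi k}\sum_p\sum_{a=1}^{p-1}e(-ak/p)
\ll Y\tau(|k|)\min\{\delta,|k|^{-1}\},
$$
because the sum over $a$ is $p-1$ if $p\mid k$, and is $-1$ otherwise. For $\nu\neq0$, the coefficient $\widehat G(\nu)$ is the sum of $\widehat g(k)$ over the solutions of $r_1r_2r_3k=\nu$ with $\br\in\cR(H)$, and there are at most $\tau(|\nu|)^3$ of these. By Cauchy's inequality and the divisor bound $\tau(u)^5\ll u^{\ve/6}$, it follows that
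\begin{align*}
\sum_{\nu\ne0}|\widehat G(\nu)|^2
&\ll Y^2\sum_{\br\in\cR(H)}\sum_{k\ge1}\tau(r_1r_2r_3k)^5\min\{\delta,k^{-1}\}^2\\
&\ll Y^2\#\cR(H)\sum_{k\ge1}(P^3k)^{\ve/6}\min\{\delta,k^{-1}\}^2\\
&\ll D\,(P^3/\delta)^{\ve/6}.
\end{align*}
This is $O(DP^\ve)$, since $\delta^{-1}\ll P^3$. Hence \eqref{eq:var} gives
$$
\meas\cE(H)\ll D^{-1}P^\ve(\log P)^2\ll H^{14}P^{-4+3\ve},
$$
as claimed.
\end{proof}

\section{Setting up the circle method}\label{s:act}

From now on we assume the hypotheses of Theorem \ref{main}. After scaling a non-singular real zero of $F$ and relabelling the variables, we have a point $\x_0$ with $|\x_0|<1$, $F(\x_0)=0$ and $\partial F/\partial x_1(\x_0)\ne0$. By the inverse function theorem, $\x_0$ has an open neighbourhood $U\subset(-1,1)^n\setminus\{\bzero\}$ on which
\begin{equation}\label{eq:chart}
\x\mapsto(F(\x),x_2,\ldots,x_n)
\end{equation}
is a diffeomorphism onto its image. We choose $\omega$ to have compact support in $U$, with $\omega(\x_0)>0$. Put
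$$
S_{a,q}:=\sum_{\y\bmod q}e(aF(\y)/q),\qquad
A(q):=q^{-n}\sum_{\substack{1\le a\le q\\\gcd(a,q)=1}}S_{a,q},
$$
and
$$
I(\gamma):=\int_{\R^n}\omega(\x)e(\gamma F(\x))\dd\x.
$$
The singular series and the singular integral are
$$
\fS:=\sum_{q=1}^\infty A(q),\qquad\fI:=\int_{-\infty}^\infty I(\gamma)\dd\gamma.
$$

\begin{pro}\label{pro:asymp}
Both $\fS$ and $\fI$ converge absolutely and are positive, and
$$
N_\omega(P)=\fS\fI P^{n-4}+O(P^{n-4-\ve}).
$$
\end{pro}

Let us deduce Theorem \ref{main} from this. We have $N_\omega(P)=0$ for $0<P\le1$, so the proposition shows that $N_\omega(P)\ll P^{n-4}$ for all $P>0$. Each rational point corresponds to two primitive vectors, and $\omega(\bzero)=0$. M\"obius inversion and dominated convergence therefore give
$$
2N_X(P)\ge\sum_{k=1}^\infty\mu(k)N_\omega(P/k)
=\Big(\frac{\fS\fI}{\zeta(n-4)}+o(1)\Big)P^{n-4},
$$
which proves the theorem.

To prove Proposition \ref{pro:asymp} we dissect the integral in \eqref{eq:start}. Let $Q=P^{1/6}$. The major arcs $\major$ consist of those $\alpha\in[0,1]$ for which
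$$
\|\alpha-a/q\|\le QP^{-4}
$$
for some coprime integers $1\le a\le q\le Q$. Distinct fractions give disjoint arcs, since $2QP^{-4}<Q^{-2}$. The minor arcs are $\minor=[0,1]\setminus\major$.

\section{Treatment of the minor arcs}\label{s:minor}

Because of the factor $P^{3\ve}$, Proposition \ref{pro:large} is too weak when $H$ is very small. In that range we choose the dilations explicitly.

\begin{lem}\label{lem:point}
If $H\in\N$ and $H\le P^{1/200}$, then $\cE(H)$ does not meet $\minor$.
\end{lem}

\begin{proof}
Let $\alpha\in\minor$. By Proposition \ref{pro:diff}, it suffices to find $\br\in\cR(H)$ such that $r_1r_2r_3\alpha$ is $H$-admissible. If $\br=(1,1,1)$ fails, then there is a positive integer $q\le BH^7$ with
$$
\eta:=\|q\alpha\|<P^{-1+\ve}.
$$
Since $q\le Q$ and $\alpha\notin\major$, we have $\eta>QP^{-4}=P^{-23/6}$. Put $s=\lceil(P^{-1+\ve}/\eta)^{1/3}\rceil$. Then
$$
P^{-1+\ve}\le s^3\eta\le8P^{-1+\ve},\qquad s\le2P^{17/18+\ve/3}.
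$$
We take $\br=(qs,s,s)$. This lies in $\cR(H)$, since
$$
BH^8s\le2BP^{1/25+17/18+\ve/3}\le P.
$$
For $1\le\ell\le BH^7$ we have $\ell s^3\eta<\frac12$, and hence
$$
\|\ell qs^3\alpha\|=\ell s^3\eta\ge P^{-1+\ve}.
$$
Thus $r_1r_2r_3\alpha=qs^3\alpha$ is $H$-admissible.
\end{proof}

\begin{lem}\label{lem:minor}
We have $\int_\minor|S(\alpha)|\dd\alpha\ll P^{n-4-\ve}$.
\end{lem}

\begin{proof}
Let $H_-$ and $H_+$ be the largest powers of $2$ not exceeding $P^{1/200}$ and $P^{1/4-\ve}$ respectively. If $\alpha\in\minor$ then $\alpha\notin\cE(H_-)$, by Lemma \ref{lem:point}. So either $\alpha\notin\cE(H_+)$, or else $\alpha\in\cE(2H)\setminus\cE(H)$ for some power of two $H$ with $H_-\le H<H_+$. Summing over these $H$, and using Proposition \ref{pro:large} and the hypothesis $m\ge33$, we obtain
\begin{align*}
\int_\minor|S(\alpha)|\dd\alpha
&\ll P^nH_+^{-m/2}+\sum_HP^nH^{-m/2}\meas\cE(2H)\\
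&\ll P^nH_+^{-33/2}+P^{n-4+3\ve}H_-^{-5/2}\\
&\ll P^{n-4-1/8+33\ve/2}+P^{n-4-1/80+3\ve}.
\end{align*}
Both exponents are less than $n-4-\ve$, since $\ve=10^{-3}$.
\end{proof}

\section{Treatment of the major arcs}\label{s:major}

We begin with the singular integral. Making the change of variables \eqref{eq:chart} and integrating over $x_2,\ldots,x_n$, we find that
$$
I(\gamma)=\int_\R\psi(t)e(\gamma t)\dd t,
$$
where $\psi$ is smooth and compactly supported. Moreover $\psi(0)>0$, since $\omega\ge0$, $\omega(\x_0)>0$ and $F(\x_0)=0$. Integration by parts and Fourier inversion now give
\begin{equation}\label{eq:I}
I(\gamma)\ll(1+|\gamma|)^{-2},\qquad\fI=\psi(0)>0.
\end{equation}

\begin{lem}\label{lem:approx}
For $a\in\Z$, $1\le q\le P$ and $z\in\R$ we have
$$
S(a/q+z)=P^nq^{-n}S_{a,q}I(zP^4)+O\big(qP^{n-1}(1+|z|P^4)\big).
$$
\end{lem}

\begin{proof}
The function $\phi(\x)=\omega(\x/P)e(zF(\x))$ has integral $P^nI(zP^4)$, and its gradient is $O(P^{-1}(1+|z|P^4))$. Fix $\y$ modulo $q$. The cubes $\x+[0,q)^n$ with $\x\equiv\y\pmod q$ tile $\R^n$, and $O((P/q)^n)$ of them meet the support of $\phi$. Comparing $\phi(\x)$ with its mean on the corresponding cube, we get
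$$
\sum_{\x\equiv\y\bmod q}\phi(\x)=q^{-n}P^nI(zP^4)+O\big((P/q)^{n-1}(1+|z|P^4)\big).
$$
The lemma follows on multiplying by $e(aF(\y)/q)$ and summing over $\y$.
\end{proof}

On $\major$ the error term in Lemma \ref{lem:approx} is $O(Q^2P^{n-1})$, and $\major$ has measure $O(Q^3P^{-4})$. Also $\int_{-Q}^QI(\gamma)\dd\gamma=\fI+O(Q^{-1})$, by \eqref{eq:I}. Since $Q=P^{1/6}$, we conclude that
\begin{equation}\label{eq:major}
\int_\major S(\alpha)\dd\alpha
=P^{n-4}\big(\fI+O(Q^{-1})\big)\sum_{q\le Q}A(q)+O(P^{n-4-1/6}).
\end{equation}

\section{The singular series}\label{s:ss}

The convergence of $\fS$ is a further consequence of Proposition \ref{pro:diff}.

\begin{lem}\label{lem:complete}
If $\gcd(a,q)=1$, then $S_{a,q}\ll q^{n-m/14}$.
\end{lem}

\begin{proof}
We may suppose that $q>B$. Let $H$ be the largest integer with $BH^7<q$, so that $H\gg q^{1/7}$. For $1\le\ell\le BH^7$ we have $\|\ell a/q\|\ge1/q$. Hence $a/q$ is $H$-admissible once $P$ is large in terms of $q$, and Proposition \ref{pro:diff} with $\br=(1,1,1)$ gives $P^{-n}|S(a/q)|\le CH^{-m/2}$. By Lemma \ref{lem:approx}, the left-hand side tends to $q^{-n}|S_{a,q}|I(0)$ as $P\to\infty$. Since $I(0)>0$, the result follows.
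\end{proof}

As $m\ge33$, we deduce that $A(q)\ll q^{-19/14}$. Thus $\fS$ converges absolutely, and
$$
\sum_{q\le Q}A(q)=\fS+O(Q^{-5/14}).
$$
Together with \eqref{eq:start}, \eqref{eq:major} and Lemma \ref{lem:minor}, this gives the asymptotic formula in Proposition \ref{pro:asymp}.

It remains to show that $\fS>0$. The function $A(q)$ is multiplicative, by the Chinese remainder theorem. Hence $\fS$ is the absolutely convergent product of the factors
$$
\sigma_p:=\sum_{j=0}^\infty A(p^j)
=\lim_{k\to\infty}p^{-k(n-1)}\#\{\x\bmod p^k:\ p^k\mid F(\x)\},
$$
where the second equality follows from the orthogonality of additive characters. It is enough to check that each $\sigma_p$ is positive.

By hypothesis there are $\y\in\Z_p^n$ and an index $i$ such that $F(\y)=0$ and $\partial F/\partial x_i(\y)$ has finite valuation $v$. Choose any $x_j\in\Z_p$ with $x_j\equiv y_j\pmod{p^{2v+1}}$ for $j\ne i$. At $x_i=y_i$ the value of $F$ is divisible by $p^{2v+1}$, while $\partial F/\partial x_i$ still has valuation $v$. Hensel's lemma therefore supplies $x_i\in\Z_p$ with $F(\x)=0$. For $k>2v$ this produces at least $p^{(k-2v-1)(n-1)}$ zeros modulo $p^k$, so that
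$$
\sigma_p\ge p^{-(2v+1)(n-1)}>0.
$$
This completes the proof of Proposition \ref{pro:asymp}, and with it that of Theorem \ref{main}.

\end{document}
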